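\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\me}{m_{\mathrm{ess}}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the HVZ theorem for spin-boson type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the HVZ theorem of Dam and M{\o}ller for a qubit coupled to a bosonic field through polynomials in the field operators. One commutation relation, applied to Weyl sequences, shows that the essential spectrum of each fiber operator is the spectrum of the other fiber operator plus the essential spectrum of the boson energy. The proof uses no discretisation, no partition of unity and no hypercontractivity. It determines the whole essential spectrum, and it removes the mass and phase conditions previously required for interactions of degree larger than four.
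\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the essential spectrum of spin-boson type Hamiltonians. Parity splits such a Hamiltonian into two fiber operators $F_\eta$ and $F_{-\eta}$ on Fock space, and Dam and M{\o}ller proved an HVZ theorem for these operators \cite[Theorem 3.4]{DM}. We give a new proof of all parts of that theorem, under weaker hypotheses and without using any result from \cite{DM}.

The hard part of an HVZ theorem is to exclude essential spectrum, and we know of three methods for doing so. The first discretises the boson energy $\omega$, factorises Fock space and passes to a limit. It goes back to Glimm and Jaffe \cite{GJ} and is the method of \cite{AH} and \cite{DM}. In \cite{DM} the limit is controlled by uniform resolvent estimates and, above degree four, by hypercontractivity. The second method uses a partition of unity on Fock space \cite{DG,GP}. It requires a position operator and commutator estimates for $\omega$. The third is due to Georgescu \cite{Georgescu}, who computes the quotient of a $C^*$-algebra by the compact operators and then proves that the Hamiltonians are affiliated to this algebra. For a large class of massive models he obtains the essential spectrum as a sum of two spectra. Formula \eqref{eq:main} below is the analogue of his formula for the fiber operators.

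Our argument works directly with the given operator. A Weyl sequence with bounded expected particle number must keep a boson outside every finite dimensional subspace of the one-boson space. Away from the claimed essential spectrum, the pull-through formula produces a finite dimensional subspace for which this fails. This settles the massive case, and the massless case follows from the easy inclusion.

Selfadjointness comes from one Gaussian integral, which covers all degrees at once. A Neumann series then orders the two fibers. The same series gives the results on ground states and excited states in \cite[Theorem 3.5]{DM}, so we include them. We do not discuss the separate result \cite[Theorem 3.6]{DM} on infrared regular models.

Several ingredients are borrowed. The parity decomposition is that of \cite{DM}, and the trial vectors for the easy inclusion are standard \cite{Arai,DG}. The pull-through formula is a familiar source of compactness for approximate ground states of massless models \cite{Gerard,GLL,HHS}, and in that setting \cite[Section 9]{DM} combines it with an approximation by elementary tensors. What we have not seen before is the use of these two devices on Weyl sequences to find the essential spectrum. Testing a deficiency vector against its truncations is also known; see \cite{Falconi}, which reaches degree four. Our addition there is Lemma \ref{lem:gauss}. The positivity arguments are adapted from \cite{Faris}, \cite{HH} and \cite[Section XIII.12]{RS}.

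\section{Notation and definitions}

Let $\cH\neq\{0\}$ be a separable Hilbert space, with inner product linear in the second entry. We write $\cF_b(\cH)$ for the bosonic Fock space, $\Omega$ for the vacuum and $\cN$ for the finite particle vectors. Put $N=d\Gamma(1)$, $P=\Gamma(-1)$ and $\varphi(v)=\overline{a(v)+a^\dagger(v)}$. If $\omega\geq0$ is selfadjoint and injective, we have the standard relations
\begin{equation}\label{eq:standard}
\|a(v)\psi\|\leq\|\omega^{-\frac12}v\|\,\|d\Gamma(\omega)^{\frac12}\psi\|,\qquad
\|a^\dagger(v)\psi\|^2=\|v\|^2\|\psi\|^2+\|a(v)\psi\|^2
\end{equation}
whenever the right hand sides are defined.

Define $A:\cD(N^{1/2})\to\cH\otimes\cF_b(\cH)$ by letting $A\Omega=0$ and letting $A$ act on the $k$-particle space as $\sqrt k$ times the inclusion $\cH^{\otimes_sk}\subset\cH\otimes\cH^{\otimes_s(k-1)}$. For $g\in\cH$, $\phi\in\cN$ and an orthogonal projection $Q$ on $\cH$, symmetry of the tensors gives
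\begin{equation}\label{eq:A}
\langle g\otimes\phi,A\psi\rangle=\langle a^\dagger(g)\phi,\psi\rangle,\qquad
\|(Q\otimes1)A\psi\|=\|d\Gamma(Q)^{\frac12}\psi\|.
\end{equation}
In particular, $\|A\psi\|=\|N^{1/2}\psi\|$.

If $X$ and $Y$ are selfadjoint and bounded below, then $X\otimes1$ and $1\otimes Y$ have a joint functional calculus on $\sigma(X)\times\sigma(Y)$. Their sum is selfadjoint, and the algebraic tensor product of a core for $X$ and a core for $Y$ is a core for it \cite[Section VIII.10]{RS}. We use the convention $\inf\emptyset=\infty$.

\section{The model and the results}

Fix a selfadjoint operator $\omega$ on $\cH$, vectors $v_0,\dots,v_r\in\cH$ and real polynomials $p_0,\dots,p_r$, where $p_0(x)=x$. Let $\cC=\cN\cap\cD(d\Gamma(\omega))$. For $\eta\in\RR$ define
\begin{align*}
H_\eta&=\eta\sigma_z\otimes1+1\otimes d\Gamma(\omega)+\sum_{j=0}^rp_j(\sigma_x\otimes\varphi(v_j))&&\text{on }\CC^2\otimes\cC,\\
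F_\eta&=\eta P+d\Gamma(\omega)+V,\qquad V=\sum_{j=0}^rp_j(\varphi(v_j))&&\text{on }\cC,
\end{align*}
where $\sigma_x$ and $\sigma_z$ are Pauli matrices.

\begin{hyp}\label{hyp1}
The operator $\omega$ is nonnegative and injective, $v_0\in\cD(\omega^{-1/2})$, and $p_1,\dots,p_r$ are bounded below on $\RR$.
\end{hyp}

\begin{hyp}\label{hyp2}
The number $\langle v_i,h(\omega)v_j\rangle$ is real for all $i,j$ and all bounded Borel functions $h:\RR\to\RR$.
\end{hyp}

\noindent Hypothesis \ref{hyp1} is in force throughout the paper. Hypothesis \ref{hyp2} is assumed only where stated.

\begin{ex}\label{ex:DM}
The interaction in \cite{DM} is $\sum_{i=1}^{2n}\alpha_i\varphi(f_i)^i$ with real $\alpha_i$. Call $i\geq2$ \emph{leading} if $f_i\neq f_j$ for all $j>i$. Hypothesis 1 of \cite{DM} requires each leading $i$ to be even with $\alpha_i>0$, except that $\alpha_2=0$ is allowed. It also requires $\omega$ to be nonnegative and injective, $f_i\in\cD(\omega^{-1/2})$ for all $i$, and $f_i\in\cD(\omega^{1/2})$ for $i\geq2$.

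Let $v_0=\alpha_1f_1$, let $v_1,\dots,v_r$ be the distinct vectors among $f_2,\dots,f_{2n}$, and put $p_j(x)=\sum_{i\geq2,\,f_i=v_j}\alpha_ix^i$ for $j\geq1$. Then our Hypothesis \ref{hyp1} holds, and Hypothesis 2 of \cite{DM} implies our Hypothesis \ref{hyp2}.
\end{ex}

\begin{prop}\label{prop:sa}
The operators $F_\eta$ and $H_\eta$ are essentially selfadjoint and bounded below. The unitary map $U=1\otimes\frac{1+P}2+\sigma_x\otimes\frac{1-P}2$ satisfies $UH_\eta U^*=F_\eta\oplus F_{-\eta}$.
\end{prop}

Outside Section \ref{sec:sa}, the symbols $F_\eta$ and $H_\eta$ denote the closures. As these are the only selfadjoint extensions, they are the operators studied in \cite{DM} (see also Appendix \ref{app}). Note that $\cD(F_\eta)$ does not depend on $\eta$. Put
\[
\cE_\eta=\inf\sigma(F_\eta),\quad E_\eta=\inf\sigma(H_\eta),\quad m=\inf\sigma(\omega),\quad\me=\inf\se(\omega).
\]

\begin{thm}[HVZ]\label{thm:HVZ}
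For every $\eta\in\RR$,
\begin{equation}\label{eq:main}
\se(F_\eta)=\sigma(F_{-\eta})+\se(\omega),\qquad\se(H_\eta)=\sigma(H_\eta)+\se(\omega).
\end{equation}
Consequently, for all $q\geq1$ and $\lambda_1,\dots,\lambda_q\in\se(\omega)$,
\begin{equation}\label{eq:cons}
\begin{aligned}
\inf\se(F_\eta)&=\cE_{-\eta}+\me,&\qquad\cE_{(-1)^q\eta}+\lambda_1+\dots+\lambda_q&\in\se(F_\eta),\\
\inf\se(H_\eta)&=E_\eta+\me,&E_\eta+\lambda_1+\dots+\lambda_q&\in\se(H_\eta),
\end{aligned}
\end{equation}
and $E_\eta$ is an eigenvalue of $H_\eta$ of finite multiplicity if $\me>0$. Moreover:
\begin{enumerate}
\item[\textup{(1)}] If $\se(\omega)$ contains $[\me,3\me]$ and does not have $\me$ as an isolated point, then $\se(F_\eta)=[\cE_{-\eta}+\me,\infty)$.
\item[\textup{(2)}] If $\se(\omega)$ contains $[\me,2\me]$ and does not have $\me$ as an isolated point, then $\se(H_\eta)=[E_\eta+\me,\infty)$.
\item[\textup{(3)}] Under Hypothesis \ref{hyp2} we have $\cE_{-|\eta|}\leq\cE_{|\eta|}$, with equality exactly when $\eta=0$ or $m=0$.
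\end{enumerate}
\end{thm}

This contains every assertion of \cite[Theorem 3.4]{DM}, without Hypotheses 3 and 4 of that paper. The first equality in \eqref{eq:cons} sharpens the lower bound $\min\{\cE_{-\eta}+\me,\cE_\eta+m+\me\}$ found there. The next theorem contains \cite[Theorem 3.5]{DM}.

\begin{thm}\label{thm:gs}
Assume Hypothesis \ref{hyp2}.
\begin{enumerate}
\item[\textup{(1)}] We have $E_\eta=\cE_{-|\eta|}$ and $\dim\ker(F_{-|\eta|}-E_\eta)\leq1$. If $\eta\neq0$ then $E_\eta$ is not an eigenvalue of $F_{|\eta|}$. Thus $U$ identifies $\ker(H_\eta-E_\eta)$ with one copy of $\ker(F_{-|\eta|}-E_\eta)$ if $\eta\neq0$, and with two copies if $\eta=0$.
\item[\textup{(2)}] If $\eta\neq0$ and $F_{|\eta|}$ has a ground state, then $m>0$ and $\cE_{|\eta|}$ is an eigenvalue of $H_\eta$ in $(E_\eta,E_\eta+\me]$. Such a ground state exists if $2|\eta|<\me$.
\end{enumerate}
\end{thm}

\section{Proof of Proposition \ref{prop:sa}}\label{sec:sa}

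Let $T_s=(1+s)^{-N}$ for $s\in[0,1]$. We show that the lower bound on the interaction survives multiplication by $T_s$.

\begin{lem}\label{lem:gauss}
Let $v\in\cH$ and let $p$ be a real polynomial which is bounded below. There is $C\geq0$ such that $\re\langle T_s\psi,p(\varphi(v))\psi\rangle\geq-C\|\psi\|^2$ for all $\psi\in\cN$ and $s\in[0,1]$.
\end{lem}

\begin{proof}
The case $v=0$ is trivial, so after rescaling $p$ we may assume $\|v\|=1$. On $\cF_b(\CC v)\otimes\cF_b(v^\perp)$ the two operators are $T_s\otimes T_s$ and $p(\varphi(v))\otimes1$. Expanding the second factor in an orthonormal basis of eigenvectors of $N$ reduces the claim to $\cH=\CC v$.

We use the Bargmann representation \cite{Bargmann}. There $\psi$ is a polynomial in $z\in\CC$, the monomials $z^k/\sqrt{k!}$ are the orthonormal eigenvectors of $N$, and $\varphi(v)=z+\partial_z$. Checking on monomials, we find
\[
\langle T_s\psi,\phi\rangle=\int_\CC\overline\psi\,\phi\,\gamma_s\,d^2z,\qquad\gamma_s(z)=\tfrac{1+s}\pi e^{-(1+s)|z|^2}.
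\]
Put $\xi=z+(1+s)\bar z=2\re z+s\bar z$. For any polynomial $h$ we have $(z-\partial_z)(h(\xi)\gamma_s)=(\xi h(\xi)-h'(\xi))\gamma_s$. Since $\partial_z\overline\psi=0$, integration by parts gives
\[
\langle T_s\psi,p(\varphi(v))\psi\rangle=\int_\CC|\psi|^2\,p(z-\partial_z)\gamma_s\,d^2z=\int_\CC|\psi|^2\,\widetilde p(\xi)\,\gamma_s\,d^2z.
\]
Here $\widetilde p=p(x-\frac d{dx})1$ is a real polynomial, independent of $s$, with the same leading term as $p$. So $\widetilde p$ has even degree $d$, and its leading coefficient is positive if $d>0$. By Young's inequality, $\re\widetilde p(x+w)\geq-C_1(1+|w|^d)$ for all $x\in\RR$ and $w\in\CC$. As $|sz|^2\leq s|z|^2$, we obtain
\[
\re\widetilde p(\xi)\,\gamma_s\geq-2C_1\big(1+(s|z|^2)^{d/2}\big)e^{-s|z|^2}\gamma_0\geq-C\gamma_0.
\]
Integrating against $|\psi|^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sa}]
Let $\psi\in\cC$ and $u=T_s^{1/2}\psi$. On $\cN$ we have $T_s^{1/2}\varphi(v_0)T_s^{-1/2}=(1+s)^{1/2}a(v_0)+(1+s)^{-1/2}a^\dagger(v_0)$, so \eqref{eq:standard} gives
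\begin{align*}
\re\langle T_s\psi,(d\Gamma(\omega)+\varphi(v_0))\psi\rangle&\geq\|d\Gamma(\omega)^{\frac12}u\|^2-3\|u\|\,\|a(v_0)u\|\\
&\geq-\tfrac94\|\omega^{-\frac12}v_0\|^2\|\psi\|^2.
\end{align*}
Together with Lemma \ref{lem:gauss}, this yields a constant $C$ such that
\begin{equation}\label{eq:accretive}
\re\langle T_s\psi,F_\eta\psi\rangle\geq-C\|\psi\|^2\qquad(\psi\in\cC,\ s\in[0,1]).
\end{equation}
Taking $s=0$ shows $F_\eta\geq-C$. Fix $c>C$. Essential selfadjointness follows if $(F_\eta+c)\cC$ is dense.

Let $\psi\perp(F_\eta+c)\cC$ and $\psi_k=1_{[0,k]}(N)\psi$. For $\phi\in\cC$ with at most $k$ particles, $\langle d\Gamma(\omega)\phi,\psi_k\rangle=-\langle(\eta P+V+c)\phi,\psi\rangle$ is bounded by a $k$-dependent multiple of $\|\phi\|$. Hence $\psi_k\in\cC$. Only $V$ changes the particle number, so
\[
0=\langle(F_\eta+c)T_s\psi_k,\psi\rangle=\langle T_s\psi_k,(F_\eta+c)\psi_k\rangle+\langle VT_s\psi_k,\psi-\psi_k\rangle.
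\]
For $s>0$ the operator $VT_s$ is bounded, because $V$ is bounded relative to a power of $N$. The last term therefore vanishes as $k\to\infty$, and \eqref{eq:accretive} gives $c\langle T_s\psi,\psi\rangle\leq C\|\psi\|^2$. Letting $s\to0$ we find $\psi=0$.

Finally, $U=U^*=U^{-1}$ preserves $\CC^2\otimes\cC$ and commutes with $1\otimes d\Gamma(\omega)$. From $P\varphi(v)=-\varphi(v)P$ and $\sigma_x\sigma_z=-\sigma_z\sigma_x$ we get
\begin{equation}\label{eq:U}
U(\sigma_x\otimes\varphi(v))U^*=1\otimes\varphi(v),\qquad U(\sigma_z\otimes1)U^*=\sigma_z\otimes P.
\end{equation}
This proves the decomposition, and with it the claims about $H_\eta$.
\end{proof}

\section{Two lemmas for the HVZ theorem}

Put $B_j=p_j'(\varphi(v_j))$ and let $g\in\cD(\omega)$. The operator $a^\dagger(g)$ preserves $\cC$ and anticommutes with $P$. On $\cC$ it satisfies $[d\Gamma(\omega),a^\dagger(g)]=a^\dagger(\omega g)$ and $[\varphi(v),a^\dagger(g)]=\langle v,g\rangle$. Therefore
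\begin{equation}\label{eq:comm}
F_\eta a^\dagger(g)\phi=a^\dagger(g)F_{-\eta}\phi+a^\dagger(\omega g)\phi+\sum_{j=0}^r\langle v_j,g\rangle B_j\phi\qquad(\phi\in\cC).
\end{equation}
Both inclusions in \eqref{eq:main} come from this identity. Its adjoint is the following pull-through formula, in which $L=\omega\otimes1+1\otimes F_{-\eta}$.

\begin{lem}\label{lem:pull}
Assume $m>0$, and let $\Lambda=(F_{-\eta}+c)^{1/2}$ with $c$ sufficiently large. Then $A\Lambda^{-1}$ is bounded, and there are operators $K_j$ with $\|K_j\|\leq1$ such that
\begin{equation}\label{eq:pull}
\langle L\Phi,A\psi\rangle=\langle\Phi,AF_\eta\psi\rangle-\sum_{j=0}^r\langle(1\otimes\Lambda)\Phi,v_j\otimes K_j\Lambda\psi\rangle
\end{equation}
for all $\Phi\in\cD(L)$ and $\psi\in\cD(F_\eta^2)$.
\end{lem}

\begin{proof}
The functions $p_j-|p_j'|$ with $j\geq1$ are bounded below, and so is $\frac12d\Gamma(\omega)+\varphi(v_0)$ by \eqref{eq:standard}. For large $c$ we thus have
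\[
F_{-\eta}+c\geq1+\tfrac m2N+\sum_{j=1}^r|B_j|
\]
as forms on $\cC$, which is a core for $\Lambda$. It follows that $A\Lambda^{-1}$ is bounded. Since $B_0=1$, it also follows that each $\Lambda^{-1}B_j\Lambda^{-1}$ extends from $\Lambda\cC$ to a selfadjoint contraction $K_j$.

Pair \eqref{eq:comm} with $\psi$, and use \eqref{eq:A} and $\langle B_j\phi,\psi\rangle=\langle\Lambda\phi,K_j\Lambda\psi\rangle$. The result is \eqref{eq:pull} for $\Phi=g\otimes\phi$. These vectors span a core for $L$, and $1\otimes\Lambda$ is $L$-bounded, so \eqref{eq:pull} holds on $\cD(L)$.
\end{proof}

\begin{lem}\label{lem:escape}
Let $\psi_k\in\cD(N^{1/2})$ be unit vectors tending weakly to $0$, with $\sup_k\|A\psi_k\|<\infty$. If $Q$ is an orthogonal projection on $\cH$ with finite dimensional kernel, then $\liminf_k\|(Q\otimes1)A\psi_k\|\geq1$.
\end{lem}

\begin{proof}
The operators $d\Gamma(Q)$ and $N$ commute, and their spectra consist of nonnegative integers. Let $Z_\ell$ be their joint spectral projection for $d\Gamma(Q)=0$ and $N\leq\ell$. Then
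\[
1\leq d\Gamma(Q)+\ell^{-1}N+Z_\ell.
\]
The range of $Z_\ell$ is the finite dimensional space $\bigoplus_{i\leq\ell}(\ker Q)^{\otimes_si}$, so $Z_\ell\psi_k\to0$. Take expectations in $\psi_k$, use \eqref{eq:A}, and let first $k$ and then $\ell$ tend to infinity.
\end{proof}

\section{The HVZ theorem}

\begin{lem}\label{lem:easy}
$\sigma(F_{-\eta})+\se(\omega)\subset\se(F_\eta)$.
\end{lem}

\begin{proof}
Let $\lambda\in\sigma(F_{-\eta})$ and $\mu\in\se(\omega)$. Choose unit vectors $g_k\in\cD(\omega)$ tending weakly to $0$ with $(\omega-\mu)g_k\to0$. Then $a(g_k)\to0$ strongly on $\cN$, since this holds on product vectors and the $a(g_k)$ are uniformly bounded on each particle sector.

Let $\phi\in\cC$ be a unit vector. By the above and \eqref{eq:standard}, the vectors $a^\dagger(g_k)\phi$ tend weakly to $0$ and their norms tend to $1$. Weyl's criterion and \eqref{eq:comm} give
\[
\operatorname{dist}(\lambda+\mu,\se(F_\eta))\leq\lim_{k\to\infty}\|(F_\eta-\lambda-\mu)a^\dagger(g_k)\phi\|=\|(F_{-\eta}-\lambda)\phi\|.
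\]
The right hand side can be made arbitrarily small, because $\cC$ is a core.
\end{proof}

If $m=0$ then $0\in\se(\omega)$, since $\omega$ is injective. Applying Lemma \ref{lem:easy} to $\eta$ and $-\eta$ we obtain
\begin{equation}\label{eq:massless}
\sigma(F_\eta)=\sigma(F_{-\eta})\qquad\text{if }m=0.
\end{equation}

\begin{lem}\label{lem:hard}
$\se(F_\eta)\subset\sigma(F_{-\eta})+\se(\omega)$.
\end{lem}

\begin{proof}
For $m=0$ this follows from \eqref{eq:massless} and $0\in\se(\omega)$. Let $m>0$, and suppose that $\lambda\in\se(F_\eta)$ does not belong to the right hand side. Choose unit vectors $\psi_k$ tending weakly to $0$, with $\psi_k$ in the spectral subspace of $F_\eta$ for $[\lambda-\frac1k,\lambda+\frac1k]$. The operators $\Lambda$ and $A$ in Lemma \ref{lem:pull} are $F_\eta$-bounded. Hence $A(F_\eta-\lambda)\psi_k\to0$, the sequence $A\psi_k$ is bounded, and the vectors
\[
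\Theta_k=\sum_{j=0}^rv_j\otimes K_j\Lambda\psi_k
\]
satisfy $\|\Theta_k\|\leq M$ for some $M>0$.

The set $S=\sigma(\omega)\cap(\lambda-\sigma(F_{-\eta}))$ is compact and disjoint from $\se(\omega)$. So it consists of finitely many isolated points of $\sigma(\omega)$, and $\Pi=1_S(\omega)$ has finite rank. On $\sigma(\omega)\times\sigma(F_{-\eta})$ define
\[
\rho(x,y)=\begin{cases}(x+y-\lambda)^{-1}&x\notin S,\\0&x\in S.\end{cases}
\]
The functions $\rho$ and $(y+c)^{1/2}\rho$ are continuous. They vanish at infinity, because both spectra are bounded below. Let $W$ and $G$ be the corresponding bounded selfadjoint functions of $(\omega\otimes1,1\otimes F_{-\eta})$. Then $(L-\lambda)W=(1-\Pi)\otimes1$ and $(1\otimes\Lambda)W=G$. Inserting $\Phi=W\Psi$ in \eqref{eq:pull}, with $\Psi$ arbitrary, we find
\begin{equation}\label{eq:solved}
((1-\Pi)\otimes1)A\psi_k=WA(F_\eta-\lambda)\psi_k-G\Theta_k.
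\end{equation}

By the Stone--Weierstrass theorem there is a finite sum $G'=\sum_iX_i\otimes Y_i$, with $X_i$ and $Y_i$ bounded, such that $\|G-G'\|\leq\frac1{2M}$. Let $Q$ be the orthogonal projection whose kernel is spanned by the range of $\Pi$ and the finitely many vectors $X_iv_j$. Then $Q(1-\Pi)=Q$ and $(Q\otimes1)G'\Theta_k=0$ for all $k$. Applying $Q\otimes1$ to \eqref{eq:solved} gives
\[
\limsup_{k\to\infty}\|(Q\otimes1)A\psi_k\|\leq\tfrac12,
\]
which contradicts Lemma \ref{lem:escape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HVZ} except part \textup{(3)}]
Lemmas \ref{lem:easy} and \ref{lem:hard} give the first formula in \eqref{eq:main}. Taking the union over $\pm\eta$ gives the second. Taking infima and iterating yields \eqref{eq:cons}. In particular, $E_\eta$ lies in the discrete spectrum of $H_\eta$ if $\me>0$.

In parts (1) and (2) the inclusion $\subset$ follows from \eqref{eq:cons}, and we may assume $\me<\infty$. If $\me>0$, then $[\me,\infty)$ is covered by the intervals $[q\me,3q\me]$ with $q$ odd, and also by the intervals $[q\me,2q\me]$ with $q\geq1$. If $\me=0$, then $\se(\omega)$ contains arbitrarily small positive numbers, and their odd multiples are dense in $[0,\infty)$. In both cases the inclusion $\supset$ follows from \eqref{eq:cons}, as essential spectra are closed.
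\end{proof}

\section{Proof of Theorem \ref{thm:HVZ} part (3) and Theorem \ref{thm:gs}}

In this section we assume Hypothesis \ref{hyp2}. By Zorn's lemma there is a maximal set $\cH_\RR\subset\cH$ containing $v_0,\dots,v_r$ such that $\langle u,h(\omega)u'\rangle$ is real for all $u,u'\in\cH_\RR$ and all bounded real Borel functions $h$. By maximality, $\cH_\RR$ is a closed real subspace, invariant under every such $h(\omega)$. A vector orthogonal to $\cH_\RR$ could be added to it, and so must be $0$. Hence $\cH$ is the complexification of $\cH_\RR$.

We may therefore use the $Q$-space representation \cite[Sections I.3 and I.4]{Simon}. It identifies $\cF_b(\cH)$ with $L^2$ of a probability space in such a way that $\Omega=1$, each $\varphi(v)$ with $v\in\cH_\RR$ is multiplication by a real function, and $\Gamma(T)$ preserves positivity for every contraction $T$ with $T\cH_\RR\subset\cH_\RR$. Thus $V$ acts as multiplication by a real function, while $P$ and $e^{-td\Gamma(\omega)}$ preserve positivity. An operator \emph{improves positivity} if it maps every nonzero $u\geq0$ to a function which is strictly positive almost everywhere.

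\begin{lem}\label{lem:pos}
For $c>-\cE_0$ the operator $R=(F_0+c)^{-1}$ improves positivity.
\end{lem}

\begin{proof}
Let $V_k=V1_{\{|V|\leq k\}}$. Then $d\Gamma(\omega)+V_k\to F_0$ and $F_0-V_k\to d\Gamma(\omega)$ on the common core $\cC$, and hence in strong resolvent sense. We have $V_k\geq-C-|\varphi(v_0)|$ with $C$ independent of $k$, so $d\Gamma(\omega)+V_k$ is uniformly bounded below by \eqref{eq:standard}. Its semigroup preserves positivity by the Trotter formula. So does the strong limit $e^{-tF_0}$, and so does $R=\int_0^\infty e^{-t(F_0+c)}dt$.

Let $u\geq0$ be nonzero, and put $w=Ru$ and $J=\{w>0\}$. The integral formula shows $0\leq e^{-t(F_0+c)}w\leq w$. Thus $e^{-tF_0}$ preserves the space of functions dominated by a multiple of $w$, and therefore also its closure $L^2(J)$. By selfadjointness, multiplication by $1_J$ commutes with the resolvents of $F_0$. It then commutes with those of $F_0-V_k$, and in the limit with those of $d\Gamma(\omega)$. So $1_J\Omega\in\ker d\Gamma(\omega)$, and this kernel is $\CC\Omega$ because $\omega$ is injective. Since $w\neq0$, we conclude that $1_J=1$.
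\end{proof}

\begin{lem}\label{lem:order}
Let $\eta\geq0$. Then $\cE_{-\eta}\leq\cE_\eta$ and $\dim\ker(F_{-\eta}-\cE_{-\eta})\leq1$. If $\eta>0$ and $F_\eta$ has a ground state, then $\cE_{-\eta}<\cE_\eta$.
\end{lem}

\begin{proof}
Take $c>\eta-\cE_0$ and let $R_\pm=(F_{\pm\eta}+c)^{-1}$, so that $\|R_\pm\|=(\cE_{\pm\eta}+c)^{-1}$. The Neumann series gives
\[
R_\pm=X\mp Y,\qquad X=\sum_{k\text{ even}}\eta^kR(PR)^k,\qquad Y=\sum_{k\text{ odd}}\eta^kR(PR)^k.
\]
By Lemma \ref{lem:pos}, $X$ and $R_-$ improve positivity, and so does $Y$ if $\eta>0$. The Perron--Frobenius theorem \cite[Theorem XIII.43]{RS} says that if the norm of a positive, positivity improving operator is an eigenvalue, then it is simple. Applied to $R_-$, this gives the bound on the dimension.

For a real function $\psi\neq0$ with positive and negative parts $\psi_\pm$, we have
\[
\langle|\psi|,R_-|\psi|\rangle-\langle\psi,R_+\psi\rangle=4\langle\psi_+,X\psi_-\rangle+2\langle\psi_+,Y\psi_+\rangle+2\langle\psi_-,Y\psi_-\rangle.
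\]
This is nonnegative, and strictly positive if $\eta>0$. As $R_+$ maps real functions to real functions, we get $\|R_+\|\leq\|R_-\|$. If $\eta>0$ and $F_\eta$ has a ground state, we may take $\psi$ to be a real ground state and get $\|R_+\|<\|R_-\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HVZ} part \textup{(3)}]
We may assume $\eta\geq0$. The inequality is in Lemma \ref{lem:order}. Equality is trivial for $\eta=0$, and follows from \eqref{eq:massless} for $m=0$. Suppose that $\eta>0$, $m>0$ and $\cE_\eta=\cE_{-\eta}$. Then $\cE_\eta<\cE_{-\eta}+\me=\inf\se(F_\eta)$, so $F_\eta$ has a ground state. This contradicts Lemma \ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
Part (1) is Lemma \ref{lem:order} combined with Proposition \ref{prop:sa}. If $\eta\neq0$ and $F_{|\eta|}$ has a ground state, then Lemma \ref{lem:order} and \eqref{eq:cons} give
\[
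E_\eta<\cE_{|\eta|}\leq\inf\se(F_{|\eta|})=E_\eta+\me,
\]
and $m>0$ by \eqref{eq:massless}. Finally, $F_{|\eta|}=F_{-|\eta|}+2|\eta|P$ implies $\cE_{|\eta|}\leq E_\eta+2|\eta|$. This lies below $\inf\se(F_{|\eta|})$ if $2|\eta|<\me$.
\end{proof}

\appendix
\section{The operator domain}\label{app}

In \cite{DM} the operators are defined as sums, on the intersection of the domains of their nonzero terms. For completeness we check that, under the hypotheses of that paper, these sums are already closed. The argument condenses the double commutator estimates of \cite[Section 4]{DM}, and none of the proofs above depends on it.

\begin{lem}
In the setting of Example \ref{ex:DM}, assume that $n\leq2$ or that all $\langle f_i,f_j\rangle$ are real, as is the case under Hypothesis 3 of \cite{DM}. Then the operator sums equal the closures $F_\eta$ and $H_\eta$.
\end{lem}

\begin{proof}
Let $X_0=d\Gamma(\omega)$, and let $X_i=\alpha_i\varphi(f_i)^i$ for the leading $i$ with $\alpha_i>0$. Put $\|\psi\|_*^2=\sum_i\|X_i\psi\|^2$. Call $Z$ \emph{small} if for every $\varepsilon>0$ there is $C_\varepsilon$ with $\|Z\psi\|\leq\varepsilon\|\psi\|_*+C_\varepsilon\|\psi\|$ on $\cC$. The operator $\varphi(f_1)$ is small by \eqref{eq:standard}. For $i$ as above and $k<i$, the operator $\varphi(f_i)^k$ is small by the spectral theorem. Hence $F_\eta-\sum_iX_i$ is small.

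If $X\geq0$ and $Y$ are symmetric and preserve $\cN$, then
\[
2\re\langle Y^2\psi,X\psi\rangle=2\langle Y\psi,XY\psi\rangle+\langle\psi,[Y,[Y,X]]\psi\rangle\geq\langle\psi,[Y,[Y,X]]\psi\rangle.
\]
For $Y=\varphi(f_{2k})^k$ and $X=d\Gamma(\omega_\ell)$ with $\omega_\ell=\min\{\omega,\ell\}$, the double commutator is $-2k^2\|\omega_\ell^{1/2}f_{2k}\|^2\varphi(f_{2k})^{2k-2}$, and for $\psi\in\cC$ we may let $\ell\to\infty$. For powers of commuting fields it is zero. The only remaining case is $Y=\varphi(f_2)$ and $X=\varphi(f_4)^4$, where it is $-48(\operatorname{Im}\langle f_2,f_4\rangle)^2\varphi(f_4)^2$.

So each cross term in $\|\sum_iX_i\psi\|^2$ is at least $-\|Z\psi\|^2$ for some small $Z$. It follows that $\|\psi\|_*\leq C(\|F_\eta\psi\|+\|\psi\|)$ on the core $\cC$. Every term of the sum is closed, and is therefore defined on all of $\cD(F_\eta)$. The sum is then a symmetric extension of the selfadjoint operator $F_\eta$, so the two are equal. The claim for $H_\eta$ follows from \eqref{eq:U}.
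\end{proof}

\end{document}
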